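\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{Weakly generic types, almost periodicity and definable amenability in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\WG}{\mathrm{WG}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Meas}{\mathfrak{M}}
\newcommand{\sq}{\subseteq}
\newcommand{\eps}{\varepsilon}

\begin{document}
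\maketitle

\begin{abstract}
A problem of Newelski asks whether the weakly generic types of a definable group are all almost periodic. Yao and Zhang gave sufficient conditions for certain definably amenable groups. We prove that in every NIP theory this property forces definable amenability, whether it is assumed over the monster model or over the Shelah expansion of a single model. We then settle the problem for all groups definable in $p$-adically closed fields, with arbitrary parameters: the property holds exactly when the group has dfg or has boundedly many global weakly generic types.
\end{abstract}

\section{Introduction}

A group $G$ definable in a structure $M$ acts on its space of types $S_G(M)$. If the theory is stable, this flow has just one minimal subflow, made up of the generic types. Newelski \cite{Ne} studied two replacements for generic types that exist in any theory. The \emph{almost periodic} types are the points of the minimal subflows, and the \emph{weakly generic} types are their limits. We write $\WG=\AP$ when the two classes agree. Problem 5.4 of \cite{Ne} asks whether they can differ in an $o$-minimal or NIP theory.

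Work on this problem has concentrated on definably amenable groups. Pillay and Yao \cite{PY} proved positive results in the $o$-minimal case and showed that $\WG\neq\AP$ for $S^1\times(\mathbb R,+)^2$. Yao and Zhang \cite{YZ} considered groups, definable over $\Qp$ or over an $o$-minimal expansion of a real closed field, that fit into a definable exact sequence
\begin{equation}\label{seq}
1\to H\to G\to C\to 1
\end{equation}
in which $H$ has definable $f$-generics (dfg) and $C$ has finitely satisfiable generics (fsg). Their main theorem gives $\WG=\AP$ if $G=H$ or $H$ is stationary. It covers both the global flow $S_G(\M)$ and the local flow $S_G(M^\ext)$. They conjectured that, among definably amenable groups in these settings, only dfg groups and stationary groups satisfy $\WG=\AP$.

In this paper \emph{stationary} means having boundedly many global weakly generic types. This follows from the unique extension property used as the definition in \cite{YZ}, and it is the condition used in \cite{PYZ}. There Pillay, Yao and Zhang construct the sequence (\ref{seq}) for every definably amenable group in a $p$-adically closed field. Together with later work of Yao and Zhang, this proves the conjecture for definably amenable groups defined over $\Qp$; see \cite[Corollary 1.1]{PYZ} and the references there.

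All these results assume definable amenability. Our first theorem shows that it is a consequence of $\WG=\AP$, in any NIP theory.

\begin{theorem}\label{main-A}
Let $T$ be NIP and let $G$ be a group definable over a small model $M$. Suppose that $G$ is not definably amenable.
\begin{itemize}
\item (Global case) Some weakly generic type in $S_G(\M)$ is not almost periodic.
\item (Local case) Some weakly generic type in $S_G(M^\ext)$ is not almost periodic.
\end{itemize}
\end{theorem}

Other conditions known to imply definable amenability under NIP are the existence of a global type with bounded orbit \cite{CS} and the existence of a global $f$-generic type \cite{St}.

Our second theorem turns the $p$-adic case of the main theorem of \cite{YZ} into an equivalence with no hypothesis on the group. Compared with \cite[Corollary 1.1]{PYZ}, it removes both definable amenability and the restriction to parameters in $\Qp$.

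\begin{theorem}\label{main-B}
Let $M$ be any $p$-adically closed field and $G$ any group definable over $M$. The following are equivalent.
\begin{enumerate}
\item $G$ has dfg or is stationary.
\item (Global case) $\WG=\AP$ in $S_G(\M)$.
\item (Local case) $\WG=\AP$ in $S_G(M^\ext)$.
\end{enumerate}
\end{theorem}

The idea behind Theorem \ref{main-A} can be seen in $\mathrm{SL}_2(\mathbb R)$. A very large element has an attracting point $a$ and a repelling point $r$ on the projective line. Left translation moves $a$ and leaves $r$ fixed. So the condition ``$a$ lies between $0$ and $r$'' cuts out smaller and smaller pieces of different minimal flows as $r\to0$, and this is incompatible with $\WG=\AP$. In general we replace the projective line by a proximal flow of Keisler measures, and use NIP to find a substitute for the cyclic order.

\subsection{Notation and conventions}

Throughout, $T$ is a complete NIP theory in a language $L$, $\M$ is a saturated monster model, and $G$ is a group definable over a small $M\prec\M$. ``Definable'' allows parameters. The Shelah expansion $M^\ext$ has a predicate for each externally definable set. We write $T^\ext$ for its theory, and take the monster model of $T^\ext$ to be an expansion of $\M$.

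A real-valued function is \emph{definable} if it is a uniform limit of functions that have finitely many values and definable fibres. For subsets of a compact space, $V\Subset U$ means $\overline V\sq U$. A \emph{box} is a finite product of nonempty open sets.

The rest of this section collects background. Section 2 constructs the proximal flow. Sections 3 and 4 prove the global and local cases of Theorem \ref{main-A}. Section 5 proves Theorem \ref{main-B}.

\subsection{Definable topological dynamics}

A definable subset of $G$ is \emph{generic} if finitely many of its left translates cover $G$. It is \emph{weakly generic} if its union with some non-generic definable set is generic. A type is weakly generic if all its members are.

\begin{fact}[\cite{Ne}]
Over any model $N$, the weakly generic types in $S_G(N)$ form the closure of the set of almost periodic types.
\end{fact}

Call a definable $X\sq G$ \emph{thick} if any finitely many left translates of $X$ have a common point. This does not depend on the model over which $X$ is considered. The types containing all translates of a thick set form a subflow, so a thick set contains a minimal subflow.

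Let $\Gamma$ be a discrete group. A $\Gamma$-flow $Q$ is \emph{proximal} if every subflow of $Q^2$ meets the diagonal. It then has a unique minimal subflow $Y$. We say that an ultrafilter $\U$ on $\Gamma$ \emph{contracts to} $y$ if $\lim_{x\to\U}xq=y$ for all $q\in Q$. The following is standard; see \cite{Gl}.

\begin{fact}\label{prox}
\begin{enumerate}
\item Every compact convex flow with an affine action has a minimal proximal subflow.
\item Let $Q$ be proximal and let $\cL$ be a minimal subflow of $\beta\Gamma$. Each $\U\in\cL$ contracts to a point $\alpha(\U)\in Y$. The map $\alpha:\cL\to Y$ is continuous, equivariant and onto, and it sends nonempty open sets to sets with nonempty interior.
\end{enumerate}
\end{fact}

For (2), note that the ultrafilters in $\cL$ along which two given points have the same limit form a subflow, hence all of $\cL$. It follows from (2) that any finite subset of $Q$ can be moved into any open set that meets $Y$.

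\subsection{NIP, Keisler measures, and definable amenability}

Let $\Meas(N)$ be the compact convex $G(N)$-flow of Keisler measures on $G$ over $N$, with $(g\nu)(X)=\nu(g^{-1}X)$. The group $G$ is \emph{definably amenable} if this flow has a fixed point for some, equivalently every, model $N$ over which $G$ is defined \cite{HPP}. A measure $\nu$ is \emph{definable} if $b\mapsto\nu(\varphi(x,b))$ is definable for every formula $\varphi$. Then $g\mapsto\phi(g\nu)$ is definable for every continuous function $\phi$ on $\Meas(N)$, by the Stone--Weierstrass theorem.

\begin{fact}[\cite{Sh}, see also \cite{CPS}]
If $N$ is an NIP structure, then $N^\ext$ is NIP and eliminates quantifiers. All types over $N^\ext$ are definable.
\end{fact}

\begin{fact}[{\cite[Chapter 6 and Proposition 7.11]{Guide}}]\label{VC}
Fix a formula $\varphi(x,y)$ and $\eps>0$.
\begin{enumerate}
\item Every Keisler measure is within $\eps$, on all instances of $\varphi$, of an average of finitely many types.
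\item There is $k$ such that every finitely supported probability measure is within $\eps$, on all instances of $\varphi$, of the average over some $k$-tuple from its support.
\end{enumerate}
\end{fact}

By (1), for any $\nu\in\Meas(N)$ the functions $b\mapsto\nu(\varphi(x,b))$ are definable in $N^\ext$. Hence:
\begin{itemize}
\item[(E)] If $\nu\in\Meas(N)$ and $K,K'\sq\Meas(N)$ are disjoint closed sets, then some set definable in $N^\ext$ contains $\{g:g\nu\in K\}$ and is disjoint from $\{g:g\nu\in K'\}$.
\end{itemize}
When $N=M^\ext$, every measure is definable, and the set in (E) is definable in $N$ itself.

\section{Minimal flows and proximal flows of measures}

In this section $N$ is either $\M$ or $M^\ext$, and $\Gamma=G(N)$. We use the hypothesis $\WG=\AP$ only through the following uniformity.

\begin{lemma}\label{gap}
Suppose that $\WG=\AP$ in $S_G(N)$. For every definable $X\sq\Gamma$ there is a finite $F\sq\Gamma$ such that $F^{-1}X$ contains every minimal subflow that meets $X$.
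\end{lemma}
\begin{proof}
Otherwise, for each finite $F$ there are types $q_F,q'_F$ in a common minimal flow with $X\in q_F$ and $F^{-1}X\notin q'_F$. Let $q$ be a cluster point of the net $(q_F)$. It is almost periodic and contains $X$. So for some finite $F_0$, the set $X_0=F_0^{-1}X$ belongs to every translate of $q$. Given a finite $E\sq\Gamma$, we can choose $F\supseteq F_0E$ with $q_F$ so close to $q$ that
\begin{equation}\label{patch}
X_0\in eq_F\quad\text{and}\quad X_0\notin eq'_F\qquad\text{for all }e\in E.
\end{equation}

We construct minimal flows $\cM_1,\cM_2,\dots$ and finite sets $E_n\sq\Gamma$ with the following property: for all $q_i\in\cM_i$ and all $I\sq\{1,\dots,n\}$, some $e\in E_n$ satisfies $\{i\le n:X_0\in eq_i\}=I$. Start with $E_0=\{1\}$. Let $\cM_{n+1}$ be the flow given by (\ref{patch}) for $E=E_n$. It meets both $\bigcap_{e\in E_n}e^{-1}X_0$ and $\bigcap_{e\in E_n}e^{-1}(\Gamma\setminus X_0)$. By minimality there is a finite $E'$ whose elements move any point of $\cM_{n+1}$ into whichever of these two sets we choose. Then $E_{n+1}=E_nE'$ works.

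Thus the formula $yx\in X_0$ has the independence property, a contradiction.
\end{proof}

The next lemma is the familiar Rosenthal-type argument for tame flows; compare \cite{GM}.

\begin{lemma}\label{tame}
Let $Y\sq\Meas(N)$ be a minimal flow and $y_0\in Y$. Let $\phi_b:Y\to[0,1]$ be continuous functions such that $(g,b)\mapsto\phi_b(gy_0)$ is definable in $N^\ext$. Let $\U$ be an ultrafilter on the parameters $b$, and let $\eps>0$. Then every nonempty open subset of $Y$ contains a nonempty open $J$ on which $\phi_b$ has oscillation less than $\eps$ for $\U$-almost all $b$.
\end{lemma}
\begin{proof}
Put $l(J)=\lim_\U\inf_J\phi_b$ and $u(J)=\lim_\U\sup_J\phi_b$. These are monotone and bounded. So we can choose $J$ inside the given set such that neither changes by $\eps/4$ or more on passing to a nonempty open subset of $J$.

Suppose that $u(J)-l(J)\geq\eps$, and put $r=l(J)+\eps/4$ and $s=u(J)-\eps/4$. Given finitely many nonempty open subsets of $J$, almost every $\phi_b$ takes a value below $r$ and a value above $s$ on each of them. Inductively we obtain $b_1,b_2,\dots$ such that every finite pattern of conditions $\phi_{b_i}<r$ or $\phi_{b_i}>s$ holds on a nonempty open set, hence at a point of $\Gamma y_0$. This contradicts NIP in $N^\ext$. So $u(J)-l(J)<\eps$.
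\end{proof}

\begin{prop}\label{measure}
There is a definable measure $\nu\in\Meas(N)$ with the following property. For every formula $\varphi(x,y)$ and $\eps>0$ there is a finitely supported probability measure $\theta$ on $\Gamma$ such that
\begin{equation}\label{UC}
\sum_g\theta(g)\,\bigl|(gu\nu)(\varphi(x,b))-(gu'\nu)(\varphi(x,b))\bigr|\leq\eps
\qquad\text{for all }u,u'\in\Gamma,\ b\in N.
\end{equation}
\end{prop}
\begin{proof}
First let $N=M^\ext$. Take $\nu$ in a minimal proximal subflow $Y$ of $\Meas(N)$. Write $h_g(u,u',b)$ for the absolute value in (\ref{UC}). It is definable in all its arguments, so each $h_g$ extends continuously to the space of types in $(u,u',b)$.

Suppose that no convex combination of the $h_g$ is bounded by $\eps$. By the Hahn--Banach theorem, some Keisler measure gives every $h_g$ integral at least $\eps$. By Fact \ref{VC}(1), there are ultrafilters $\U_1,\dots,\U_k$ on the set of triples such that
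\[
\frac1k\sum_i\lim_{\U_i}h_g\geq\eps/2\qquad\text{for all }g\in\Gamma.
\]
Apply Lemma \ref{tame} $k$ times to the functions $\phi_b(y)=y(\varphi(x,b))$. We get a nonempty open $J\sq Y$ on which, for each $i$, $\U_i$-almost every $\phi_b$ has oscillation less than $\eps/4$. Some $g$ moves the $2k$ points $\lim_{\U_i}u\nu$ and $\lim_{\U_i}u'\nu$ into $J$. Then $\lim_{\U_i}h_g\leq\eps/4$ for all $i$, a contradiction.

Now let $N=\M$. We adapt the method used in \cite{HP,CPS} to make an invariant measure definable. For each $L$-formula $\varphi$ and each $\eps$, fix the $\theta$ just found. Call a measure over a model $M'\succeq M$ of $T$ \emph{good} if it satisfies all the resulting inequalities (\ref{UC}) with $u,u',b$ in $M'$. There is a good measure over $M$. Goodness is preserved by restrictions, convex combinations and unions of chains.

Whether finitely many constraints on the measures of finitely many definable sets can be met depends only on which Boolean combinations of those sets are empty. This is a first-order condition on their parameters. By compactness of $\Meas(\M)$, we obtain two facts about a good measure $\nu'$ over a small model $M'$.
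\begin{enumerate}
\item[(a)] It has a good global extension, because the parameters of any finitely many constraints can be moved into $M'$.
\item[(b)] For closed $I\sq[0,1]$, the set of $b$ such that some good global extension gives $\varphi(x,b)$ a value in $I$ is type-definable over $M'$. Indeed, failure is witnessed by finitely many constraints, whose other parameters can be quantified existentially.
\end{enumerate}
By (b), if $\nu'$ has only one good global extension, that extension is definable and we are done.

Suppose that this never happens. We build a chain $(M_i,\nu_i)_{i<|T|^+}$ of good measures over small models. At stage $i$, choose two good global extensions of $\nu_i$ that differ by more than $2\eps_i$ on some $\varphi_i(x,b_i)$, where $\eps_i$ is a positive rational. Let $\nu_{i+1}$ be their average, restricted to a small model containing $M_ib_i$. Then
\[
\nu_{i+1}\bigl(\varphi_i(x,b_i)\,\triangle\, Z\bigr)>\eps_i\qquad\text{for every $M_i$-definable }Z.
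\]
Some pair $(\varphi_i,\eps_i)$ occurs infinitely often. So, for the union of the chain, infinitely many instances of one formula are pairwise more than a fixed positive distance apart. This contradicts Fact \ref{VC}(1), applied to their symmetric differences.
\end{proof}

Fix such a $\nu$ and let $Q=\overline{\Gamma\nu}$. By continuity, (\ref{UC}) remains true with arbitrary $q,q'\in Q$ in place of $u\nu,u'\nu$. It follows that:
\begin{itemize}
\item[(U)] For continuous functions $\phi_1,\dots,\phi_l$ on $Q$ and $\eps>0$, there is a finite $E_0\sq\Gamma$ such that, for all $x_1,\dots,x_l\in\Gamma$ and $q,q'\in Q$, some $e\in E_0$ satisfies $|\phi_i(x_ieq)-\phi_i(x_ieq')|<\eps$ for every $i$.
\end{itemize}
To see this, choose definable $X_1,\dots,X_k$ and $\delta>0$ such that measures which are $\delta$-close on every $X_j$ are $\eps$-close under every $\phi_i$. All translates of the $X_j$ are instances of one formula. Apply (\ref{UC}) to that formula with error $\delta/(2kl)$, and let $E_0$ be the support of $\theta$.

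In particular $Q$ is proximal. From now on $Y$ denotes its minimal subflow. The points of $Y$ need not be definable measures, but the next lemma is an adequate substitute.

\begin{lemma}\label{def}
For $i\le l$, let $K_i\sq U_i\sq Y$ with $K_i$ closed and $U_i$ open. There are definable sets $D_i\sq\Gamma$ and a finite $E\sq Y$ such that:
\begin{enumerate}
\item $D_i$ belongs to every ultrafilter that contracts to a point of $K_i$;
\item if $x_i\in D_i$ for all $i$, then some $e\in E$ satisfies $x_ie\in U_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose continuous functions $\phi_i$ on $Q$ that equal $1$ on $K_i$ and $0$ on $Y\setminus U_i$. Take $E_0$ from (U) with $\eps=1/3$. The function $f_i(x)=\min_{e\in E_0}\phi_i(xe\nu)$ is definable. So there is a definable $D_i$ with $\{f_i\geq2/3\}\sq D_i\sq\{f_i>1/3\}$. Put $E=E_0y_0$ for any $y_0\in Y$.
\end{proof}

We can now carry Lemma \ref{gap} over to $Y$, using $x$ to produce one point of $Y$ and $x^{-1}$ to produce another.

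\begin{lemma}\label{key}
Suppose that $\WG=\AP$ in $S_G(N)$. Let $P\sq\Gamma$ be definable and $c\in\Gamma$. Let $A\neq\emptyset$ and $V^\pm\Subset U^\pm$ be open subsets of $Y$. Put
\begin{align*}
Z&=\{(a,r)\in Y^2:\exists t\in P\ (ta\in A,\ tr\in U^+,\ tcr\in U^-)\},\\
W&=\{r\in Y:\exists t\in P\ (tr\in V^+,\ tcr\in V^-)\}.
\end{align*}
Then there is a finite $F\sq\Gamma$ such that every $(a,r)\in Y\times W$ has $(fa,r)\in\overline Z$ for some $f\in F$.
\end{lemma}
\begin{proof}
Fix $a_0\in A$. Apply Lemma \ref{def} to $\{a_0\}\sq A$ and $\overline{V^\pm}\sq U^\pm$, obtaining $D$, $D^\pm$ and $E$. Let $F$ be given by Lemma \ref{gap} for
\[
X=\{x\in\Gamma:\exists t\in P\ (tx\in D,\ tx^{-1}\in D^+,\ tcx^{-1}\in D^-)\}.
\]

Let $r\in W$, with witness $t$. The ultrafilters $\U$ such that $\lim_{x\to\U}x^{-1}q=r$ for all $q\in Q$ form a nonempty closed subset of $\beta\Gamma$. It is invariant under left translation, so it contains a minimal subflow $\cL$. Some member of $\cL$ contracts to $t^{-1}a_0$, and that member contains $X$ by Lemma \ref{def}(1). So the image of $\cL$ in $S_G(N)$ is a minimal flow meeting $X$. Hence every member of $\cL$ contains $F^{-1}X$.

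Given $a\in Y$, choose $\U\in\cL$ contracting to $a$, and $f\in F$ with $f^{-1}X\in\U$. By Lemma \ref{def}(2), whenever $fx\in X$ there is $e\in E$ with $(fxe,\,x^{-1}f^{-1}e)\in Z$. Since $E$ is finite, these points converge to $(fa,r)$ along $\U$.
\end{proof}

Finally we find the substitute for the cyclic order.

\begin{lemma}\label{boxes}
Suppose that $G$ is not definably amenable. Then there are $m\geq1$, a box $A\sq Y^m$ and nonempty open sets $U^\pm\sq Y$ such that $\Gamma(A\times U^+)\cap\Gamma(A\times U^-)=\emptyset$, where $\Gamma$ acts diagonally.
\end{lemma}
\begin{proof}
As there is no invariant measure, $Y$ has more than one point. Take nonempty open $V_0,V_1\sq Y$ with disjoint closures, and fix $y_0\in Y$.

Suppose that for every $n$, all nonempty invariant open subsets of $Y^n$ are dense. Then $\bigcap_{s\in2^n}\Gamma(V_{s(1)}\times\dots\times V_{s(n)})$ is dense and open, so it contains a tuple from $\Gamma y_0$. Let $D$ be the set given by (E) for $y_0,\overline{V_0},\overline{V_1}$. Then $tx\in D$ has the independence property, which is impossible.

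So there is a least $m$ such that $Y^{m+1}$ has disjoint nonempty invariant open subsets $R^+,R^-$. Minimality of $Y$ gives $m\geq1$. The projections of $R^\pm$ to $Y^m$ are dense and open, so they share a point. A small enough box $A$ around it satisfies $A\times U^\pm\sq R^\pm$ for suitable $U^\pm$.
\end{proof}

\section{The global case}

Let $N=\M$, and suppose that $G$ is not definably amenable. We first find an element $c$ which moves some points of $Y$, but only ``infinitesimally'' on average. We then show that Lemma \ref{key} rules out such an element.

\begin{lemma}\label{powers}
Let $V^\pm\sq Y$ be nonempty and open, and let $k\geq1$. There are $h\in\Gamma$ and $y\in V^+$ such that $h^jy\in V^-$ for $1\leq j\leq k$.
\end{lemma}
\begin{proof}
Take $\alpha:\cL\to Y$ as in Fact \ref{prox}. Let $\U\in\cL$, and let $U$ be an open neighbourhood of $\alpha(\U)$. Then every nonempty open set contains a nonempty open $J$ with $\{x:xJ\sq U\}\in\U$. To see this, choose a continuous $\phi:Y\to[0,1]$ equal to $1$ at $\alpha(\U)$ and to $0$ outside $U$, and apply Lemma \ref{tame} to $\phi_x(y)=\phi(xy)$ with $\eps=1/2$.

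We construct nonempty open sets $J_0,\dots,J_{2k-1}\sq Y$ while shrinking two nonempty open sets $\cO_0,\cO_1\sq\cL$, whose indices are read modulo $2$. Begin with $J_0=V^-$, $\cO_0=\alpha^{-1}(J_0)$ and $\cO_1=\cL$. Suppose that $J_i$ has been chosen and $\alpha(\cO_i)\sq J_i$. Pick $\U\in\cO_i$, and choose $J_{i+1}$ inside the interior of $\alpha(\cO_{i+1})$ such that
\[
S_i:=\{x:xJ_{i+1}\sq J_i\}\in\U.
\]
Keep in $\cO_i$ only the ultrafilters containing $S_i$, and replace $\cO_{i+1}$ by $\cO_{i+1}\cap\alpha^{-1}(J_{i+1})$.

Fix $y\in V^+$. Using an ultrafilter from each of the final sets $\cO_0$ and $\cO_1$, choose $x_0$ lying in all $S_i$ with $i$ even, and $x_1$ lying in all $S_i$ with $i$ odd, such that $x_1y\in J_i$ for all odd $i$. Put $h=x_0x_1$. Starting from $x_1y\in J_{2j-1}$ and applying $x_0,x_1,\dots,x_0$ in turn, we get $h^jy\in J_0$.
\end{proof}

Take $A=A_1\times\dots\times A_m$ and $U^\pm$ from Lemma \ref{boxes}, and put $R^\pm=\Gamma(A\times U^\pm)$. Fix $y_0\in Y$. After shrinking $A$ and $U^+$, we may assume that some externally definable subset of $\Gamma^{m+1}$ contains every $(\bar x,x)$ with $(\bar xy_0,xy_0)\in R^+$, and none with $(\bar xy_0,xy_0)\in R^-$. Indeed, by (E) we can place an externally definable set between the preimages, under $x\mapsto xy_0$, of each new factor and the corresponding old one. The union of the diagonal translates of their product is definable in $\M^\ext$, and is as required.

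Let this set be defined by $\psi(\bar x,x,w)$ with an external value of $w$. Let $\cB$ be the definable family of all sets $\{g:\psi(\bar x,gx,w)\}$ with $\bar x,x,w$ in $\M$. It is closed under right translation. Since $R^\pm$ are open and $\Gamma y_0$ is dense, we have:
\begin{itemize}
\item[($*$)] For all $\bar o\in Y^m$, $y\in Y$ and finite $\Lambda\sq\Gamma$, some $B\in\cB$ contains every $g\in\Lambda$ with $(\bar o,gy)\in R^+$ and no $g\in\Lambda$ with $(\bar o,gy)\in R^-$.
\end{itemize}
Choose nonempty open sets $U_0^\pm\Subset U_1^\pm\Subset\dots\Subset U_{m+1}^\pm=U^\pm$.

\begin{lemma}\label{c}
There are $c\in\Gamma$ and nonempty finite tuples $\Lambda_1,\Lambda_2,\dots$ of elements commuting with $c$ such that:
\begin{enumerate}
\item $U_1^+\cap c^{-1}U_1^-\neq\emptyset$;
\item for each $B\in\cB$, at most a fraction $1/n$ of the entries $g$ of $\Lambda_n$ satisfy $g\in B$ and $cg\notin B$.
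\end{enumerate}
\end{lemma}
\begin{proof}
Take $D^\pm$ from Lemma \ref{def} for $\overline{U_0^\pm}\sq U_1^\pm$. Let $\sigma_0(c)$ be the formula $\exists x\,(x\in D^+\wedge cx\in D^-)$. It implies (1), and it holds whenever $U_0^+\cap c^{-1}U_0^-\neq\emptyset$.

Let $k_n$ be given by Fact \ref{VC}(2), with error $1/(2n)$, for the family of all sets $B\setminus c^{-1}B$. Let $\sigma_n(c)$ be the formula saying that some $k_n$-tuple of elements commuting with $c$ satisfies (2). By saturation, it suffices to satisfy $\sigma_0,\dots,\sigma_n$ for each $n$. So it suffices to find $c$ satisfying $\sigma_0$, and a finitely supported probability measure $\lambda$ on its centralizer, such that $\lambda(B\setminus c^{-1}B)\leq1/(2n)$ for all $B\in\cB$.

Put $\eps=1/(14n)$. By Fact \ref{VC}(2), applied to symmetric differences, there is $\ell$ with the following property: for every finitely supported $\lambda$, the family $\cB$ has an $\eps$-net of size $\ell$ in the pseudometric $d(B,B')=\lambda(B\triangle B')$. Take $h$ from Lemma \ref{powers} for $U_0^\pm$ and $k=\ell^\ell$. Let $\lambda$ be the average over $(h^i)_{i<K}$, where $K\geq k/\eps$. For $0\leq i\leq k$, right translation by $h^{-i}$ changes the measure of any set by at most $\eps$.

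Let $B_1,\dots,B_\ell$ be an $\eps$-net. For each $0\le i\leq k$, record a point of the net near each $B_jh^{-i}$. There are at most $k$ possible records. So there are $0\le i<i'\leq k$ with $d(B_jh^{-i},B_jh^{-i'})\leq2\eps$ for all $j$. It follows that $d(Bh^{-i},Bh^{-i'})\leq6\eps$ for all $B\in\cB$. Hence $c=h^{i'-i}$ satisfies $d(B,Bc^{-1})\leq7\eps=1/(2n)$. This element commutes with the support of $\lambda$, and it satisfies $\sigma_0$ by the choice of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-A}, global case]
Suppose that $\WG=\AP$ in $S_G(\M)$. Take $c$ and $\Lambda_n$ from Lemma \ref{c}. For $l=0,\dots,m$ we construct a definable $P\sq\Gamma$ and a finite $O\sq Y^l$ such that:
\begin{enumerate}
\item[(i)] every $t\in P$ sends some element of $O$ into $A_1\times\dots\times A_l$;
\item[(ii)] for every $n$ there is $y\in Y$ such that, for each $g\in\Lambda_n$, some $t\in P$ satisfies $tgy\in U^+_{l+1}$ and $tcgy\in U^-_{l+1}$.
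\end{enumerate}
For $l=0$ take $P=\Gamma$. Condition (ii) holds with $y\in U_1^+\cap c^{-1}U_1^-$ and $t=g^{-1}$.

Suppose that $P$ and $O$ work for some $l<m$. Choose a nonempty open $A'\Subset A_{l+1}$. Apply Lemma \ref{key} to $P$, $c$, $A'$ and $U^\pm_{l+1}\Subset U^\pm_{l+2}$, obtaining $Z$ and $F$. The points $y$ that witness (ii) for $n$ form a nonempty open set $V_n$. For each $g\in\Lambda_n$, the set
\[
\{(a,y)\in Y\times V_n:(fa,gy)\in Z\text{ for some }f\in F\}
\]
is open and dense in $Y\times V_n$. The intersection of these finitely many sets projects onto a dense open set of points $a\in Y$. By Baire's theorem, a single $a$ works for all $n$. Thus there are $y_n\in Y$, and for $g\in\Lambda_n$ there are $t_{n,g}\in P$ and $f_{n,g}\in F$, such that
\[
t_{n,g}f_{n,g}a\in A',\qquad t_{n,g}\,gy_n\in U^+_{l+2},\qquad t_{n,g}\,cgy_n\in U^-_{l+2}.
\]

Take $D$ and $E$ from Lemma \ref{def} for $\overline{A'}\sq A_{l+1}$. The countably many definable sets $\{z:t_{n,g}f_{n,g}z\in D\}$ all belong to any ultrafilter contracting to $a$. By saturation they have a common element $z\in\Gamma$. Then
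\[
P'=\{t\in P:tfz\in D\text{ for some }f\in F\},\qquad O'=O\times FzE
\]
satisfy (i) and (ii) for $l+1$.

Now let $l=m$ and $n>|O|$, and take $y$ from (ii). There is $\bar o\in O$ such that $(\bar o,gy)\in R^+$ and $(\bar o,cgy)\in R^-$ for at least a fraction $1/|O|$ of the entries $g$ of $\Lambda_n$. By ($*$), one set $B\in\cB$ satisfies $g\in B$ and $cg\notin B$ for all these $g$. This contradicts Lemma \ref{c}(2).
\end{proof}

\section{The local case}

Now let $N=M^\ext$. Saturation is no longer available. In exchange, every point of $Y$ is a definable measure and can be used as a parameter.

\begin{proof}[Proof of Theorem \ref{main-A}, local case]
Suppose that $G$ is not definably amenable and that $\WG=\AP$ in $S_G(N)$. Call a box $A\times U^+\times U^-\sq Y^m\times Y\times Y$ \emph{separated} if the closure of $\Gamma(A\times U^+\times U^-)$ contains no point $(\bar a,r,r)$ with $(\bar a,r)\in A\times U^-$. Lemma \ref{boxes} provides a separated box. Choose one with $m$ least. Since $Y$ is minimal and proximal, $m\geq1$. Write $A=A_0\times B$ with $B\sq Y^{m-1}$.

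Choose a box $B_1\Subset B$ and nonempty open sets $V^+\Subset U^+$ and $V_1\Subset U^-$. Suppose that a box $B_i\times V_i\sq B_1\times V_1$ has been chosen. By minimality of $m$, the box $B_i\times V^+\times V_i$ is not separated. So some $t_i\in\Gamma$ sends a point $(\bar o_i,r_i,r'_i)\in B_i\times V_i\times V_i$ into $B_1\times V^+\times V_1$. Choose a box around $(\bar o_i,r_i')$ with
\[
B_{i+1}\times V_{i+1}\Subset(B_i\times V_i)\cap t_i^{-1}(B_1\times V_1).
\]
Let $\bar o\in\bigcap_i\overline{B_i}$, and let $r_\infty$ be a cluster point of $(r_i)$. Then $t_i(\bar o,r_\infty)\in B_1\times V_1$ and $t_ir_i\in V^+$ for all $i$.

By (E), there is a definable $P\sq\Gamma$ that contains every $t_i$ and satisfies $t(\bar o,r_\infty)\in B\times U^-$ for all $t\in P$. Put
\[
Z=\{(a,r):\exists t\in P\ (ta\in A_0,\ tr\in U^+)\},\qquad K=\{a:(a,r_\infty)\in\overline Z\}.
\]
Apply Lemma \ref{key} with $c=1$, taking both sets marked with a minus sign there to be $Y$. Its conclusion holds for each $r_i$, and is a closed condition on $r$, so it holds for $r_\infty$. Hence finitely many translates of $K$ cover $Y$.

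On the other hand, $K$ lies in the closure of the open set $\Omega=P^{-1}A_0$. If $a\in K$, then $(a,\bar o,r_\infty,r_\infty)$ lies in the closure of $\Gamma(A\times U^+\times U^-)$. If also $ta\in A_0$ for some $t\in P$, the translate of this point by $t$ contradicts separatedness. Thus $K\sq\overline\Omega\setminus\Omega$ is nowhere dense, and finitely many of its translates cannot cover $Y$.
\end{proof}

\section{Groups in $p$-adically closed fields}

Recall that a group has \emph{dfg} if it has a definable global type with bounded orbit. It has \emph{fsg} if all translates of some global type are finitely satisfiable in one small model. We use the following results.

\begin{fact}\label{amenable}
\begin{enumerate}
\item \cite{CS} $G$ is definably amenable iff some global type has bounded orbit. In that case, a global type is weakly generic iff it has bounded orbit, iff it is $G^{00}$-invariant. Also, a definable set fails to be weakly generic iff some infinite sequence of its translates is $k$-inconsistent for some $k$.
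\item \cite{SiVC} If $G$ is definably amenable, the minimal subflows over a small model are exactly the restrictions of the global ones. So $\WG=\AP$ passes from the monster model to every small model.
\item \cite[Chapter 8]{Guide} Let $C$ be an fsg group definable over $M$. Its global weakly generic types are finitely satisfiable in $M$ and form the unique minimal subflow. It has an invariant measure $\lambda$, definable over and finitely satisfiable in $M$, which is positive exactly on the generic sets. Moreover $C$ has fsg in $T^\ext$ \cite{CPS}.
\item \cite{SiD} The theory of $\Qp$ is distal. In a distal theory, if $r(x)$ is a definable global type and $q(y)$ is a global type finitely satisfiable in a small model, then $r(x)\cup q(y)$ is complete. Distality passes to $T^\ext$ \cite{BK}.
\item \cite[Theorem A]{PYZ} A definably amenable group definable over a $p$-adically closed field $M$ admits an $M$-definable exact sequence (\ref{seq}) of definable groups, in which $H$ has dfg and $C$ has fsg.
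\end{enumerate}
\end{fact}

The next two lemmas use only NIP. They replace the structure theory of dfg groups over $\Qp$ from \cite{PY2}, on which \cite{YZ} relies. The first is a uniform version of a result of \cite{CPS}.

\begin{lemma}\label{decide}
Let $r$ be a definable global type and $\psi(x,w)$ a formula. There is a formula $\chi(x,z)$ such that every set externally definable in $\M$ by $\psi$ contains, or is disjoint from, an instance of $\chi$ belonging to $r$. Consequently $r$ extends uniquely to a global type of $T^\ext$, and the extension is definable.
\end{lemma}
\begin{proof}
By \cite{CPS}, a definable type over a model has a unique extension to the Shelah expansion of that model. So in every model over which $r$ is definable, an externally definable set contains or misses a member of $r$. Being externally definable by $\psi$ is expressed by first-order axioms on a new predicate, and membership in $r$ is definable. By compactness finitely many formulas $\chi$ suffice, and they can be coded into one. The last assertion follows because, by quantifier elimination, every definable relation in the monster model of $T^\ext$ is externally definable in $\M$.
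\end{proof}

\begin{lemma}\label{dfg}
Let $H$ be a dfg group definable over $M$, and let $\varphi(x,y)$ be a formula over $M$.
\begin{enumerate}
\item There is an $M$-definable normal subgroup $H_\varphi$ of finite index such that $q$ and $hq$ contain the same instances of $\varphi$, for all $h\in H_\varphi$ and all global weakly generic $q$.
\item Every global weakly generic type of $H$ has closed orbit, and so is almost periodic.
\item The set of $b$ for which $\varphi(x,b)$ is weakly generic in $H$ is $M$-definable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a definable type $r$ with bounded orbit, translated so that it concentrates on $H^{00}$. The sets $D=\{h:\varphi(x,b)\in hq\}$ are externally definable by a single formula, and they are unions of cosets of $H^{00}$. Take $\chi$ from Lemma \ref{decide}. Consider the restriction of $r$ to the translates of instances of $\chi$. Its stabilizer is definable and has bounded, hence finite, index. Let $H_\varphi$ be the normal core of this stabilizer. Being a union of cosets of $H^{00}$, it is $M$-invariant and so $M$-definable.

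Let $h\in H_\varphi$. An instance of $\chi$ in $r$ also belongs to $hr$, so by saturation it meets both $H^{00}$ and $hH^{00}$. As $D$ contains or misses such an instance, $1\in D$ iff $h\in D$.

(2) By (1), the map $h\mapsto hq$ is continuous on the compact group $H/H^{00}$.

(3) Let $E\sq H(M)$ be a set of coset representatives for $H_\varphi$. By (1), $X=\varphi(\M,b)$ is weakly generic iff $EX$ is thick. This is a type-definable condition on $b$.

If $X$ is not weakly generic, Fact \ref{amenable}(1) gives an inconsistent indiscernible sequence of translates. Let $k$ be the largest number of its terms that have a common point. A point in the terms numbered $1,3,\dots,2k-1$ lies in no other term, so NIP bounds $k$ in terms of $\varphi$. Hence failure of weak genericity is also type-definable, and compactness gives (3).
\end{proof}

From now on $T$ is the theory of $\Qp$, with valuation $v$ and valuation ring $\cO$. Until the proof of Theorem \ref{main-B}, assume that $G$ is definably amenable, and fix a sequence (\ref{seq}) over $M$. Write $g\mapsto\bar g$ for the map $G\to C$. By definable Skolem functions \cite{vdD}, it has an $M$-definable section $s$. Put $\eta(g)=s(\bar g)^{-1}g\in H$.

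For a formula $\varphi(x,y)$, write $b\sim_\varphi b'$ if $\varphi(x,b)\triangle\varphi(x,b')$ is not weakly generic in $H$. By Lemma \ref{dfg}(3), this is a definable equivalence relation. The next proof follows Sections 2 and 3 of \cite{YZ}.

\begin{prop}\label{positive}
Suppose that every $\sim_\varphi$ has finitely many classes. Then $G$ is stationary, and $\WG=\AP$ in both $S_G(\M)$ and $S_G(M^\ext)$.
\end{prop}
\begin{proof}
For $L$-formulas $\varphi$ the classes are $M$-definable. So every global weakly generic type of $H$ is definable over $M$.

Let $q=\tp(g/\M)$ be weakly generic in $G$, and put $c=\bar g$. The types $\bar q=\tp(c/\M)$ and $r'=\tp(gs(c)^{-1}/\M)$ have bounded orbits under $C$ and $H$ respectively, so they are weakly generic. By Fact \ref{amenable}(4), $gs(c)^{-1}$ realizes the heir of $r'$ over some saturated model containing $\M c$. That heir is $H^{00}$-invariant, and conjugation by $s(c)$ preserves $H^{00}$. So $r=\eta(q)$ is weakly generic too. By Fact \ref{amenable}(4) again, $q$ is determined by $\bar q$ and $r$. Thus $G$ is stationary.

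For $g_0\in G(\M)$ we have $\eta(g_0g)=k\eta(g)$, where $k=s(\bar g_0c)^{-1}g_0s(c)\in\dcl(\M c)$. Since $\eta(g)$ realizes the heir of $r$ over $\M c$, the type $\eta(g_0q)$ is the translate of $r$ by the coset $kH^{00}$. As $g_0$ ranges over $H(\M)$, the elements $k=s(c)^{-1}g_0s(c)$ meet every coset of $H^{00}$. Therefore
\[
\eta(Gq)=\eta(Hq)=Hr,
\]
and this set is closed by Lemma \ref{dfg}(2).

Let $\cM\sq\overline{Gq}$ be a minimal flow. It maps onto the unique minimal flow of $C$, so it contains some $q'$ with $\bar q'=\bar q$. Also $\eta(q')\in Hr$. By the displayed equality applied to $q'$, some $H$-translate $q''$ of $q'$ has $\eta(q'')=r$. Then $q''=q$, so $q$ is almost periodic.

The same argument works in $T^\ext$. That theory is distal, and $C$ has fsg in it. By Lemma \ref{decide}, $H$ still has dfg. Its weakly generic types are still definable, since their $L$-reducts have bounded orbits and so are definable. Fact \ref{amenable}(2) now gives the local statement.
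\end{proof}

\begin{lemma}\label{rho}
Suppose that some $\sim_\varphi$ has infinitely many classes. Then there is an $M$-definable function $\rho:G\to\M$ such that $\{g:v(\rho(g))=\gamma\}$ is thick for every $\gamma\geq0$ in the value group. In particular, $G$ is not stationary.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to one parameter.} We may assume that $\varphi$ is an $L$-formula. Take $b=(b_1,\dots,b_k)$ equivalent to no tuple from $M$. Each $M_i=\dcl(Mb_1\dots b_i)$ is a model. Let $i$ be least such that the class of $b$ meets $M_i$. The class then contains $\beta(b_i)$ for some $M_{i-1}$-definable function $\beta$. If the image of $\beta$ met only finitely many classes, each of them would meet $M_{i-1}$. So the family $\varphi(x,\beta(t))$, with $t$ a single variable, has infinitely many classes.

By cell decomposition \cite{De}, this formula is a Boolean combination of formulas without $t$ and formulas
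\begin{equation}\label{cells}
v(t-c(x))\geq v(d(x)),\qquad t-c(x)\in eP_n.
\end{equation}
Here $c,d$ are definable functions, $e$ is a nonzero integer, and $P_n$ is the group of nonzero $n$th powers. So one of the formulas (\ref{cells}) has infinitely many classes.

\emph{Step 2: a function with infinitely many limit values.} For a definable function $f$ from a subset of $H$ to $\M$, let $\Lim(f)$ be the set of $a\in\M$ such that $f^{-1}(B)$ is weakly generic for every ball $B$ containing $a$. This set is definable by Lemma \ref{dfg}(3).

If $f^{-1}(B)$ is weakly generic for some ball $B$, then $\Lim(f)\neq\emptyset$. Indeed, the balls with weakly generic preimage form a definable, upward closed family, and each member has a maximal proper subball in the family. In $\Qp$, any such nonempty family contains all balls around some point, and this statement is first-order.

Suppose that $f$ is defined on $H$, that $\Lim(f)$ is finite, and that $x$ realizes a global weakly generic type. Then $f(x)$ is either unbounded over $\M$ or infinitesimally close to a point of $\Lim(f)$. Otherwise we could restrict $f$ to the set where it avoids a suitable neighbourhood of $\Lim(f)$, and contradict the previous paragraph.

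Now suppose that $\Lim(c)$ and $\Lim(d)$ are finite, and let $t\in\M\setminus\Lim(c)$. If $c(x)$ is unbounded, the truth values of (\ref{cells}) do not depend on $t$. If $c(x)$ is infinitesimally close to $a\in\Lim(c)$, the second formula is equivalent to $t-a\in eP_n$. In that case the first formula is true when $d(x)$ is unbounded, and otherwise is equivalent to $v(t-a)\geq v(a')$, where $a'\in\Lim(d)$ is infinitesimally close to $d(x)$. So, as the weakly generic type varies, the formulas (\ref{cells}) define only finitely many sets of $t\in\M$. This contradicts Step 1. Hence $\Lim(f)$ is infinite for some definable $f:H\to\M$.

\emph{Step 3: construction of $\rho$.} Place $f$ in an $M$-definable family $(f_w)$ that is closed under composition with affine maps of $\M$. Let $H_1$ be the subgroup from Lemma \ref{dfg}(1) for the family of all sets $f_w^{-1}(B)$, with $B$ a ball. The set $\Lim(f)$ is the union of the sets $\Lim(f|_Z)$ over the cosets $Z$ of $H_1$. One of these is infinite, so it contains a ball. Thus $\cO\sq\Lim(f_w|_Z)$ for some $w$. By Lemma \ref{dfg}(3) we may take $w$ in $M$.

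Fix coset representatives for $H_1$ in $H(M)$. Put $\rho_0(h)=f_w(eh)$, where $e$ is the representative with $eh\in Z$. Let $B\sq\cO$ be a ball, and let $q$ be a weakly generic type containing $Z\cap f_w^{-1}(B)$. By the choice of $H_1$, every translate of $q$ contains $\rho_0^{-1}(B)$. So this set is thick in $H$.

Put $\rho=\rho_0\circ\eta$. Since $\eta(gh)=\eta(g)h$ for $g\in G$ and $h\in H$, the set $\rho^{-1}(B)$ is thick in $G$. Every set $\{t:v(t)=\gamma\}$ with $\gamma\geq0$ contains such a ball $B$. Finally, unboundedly many disjoint thick sets give unboundedly many almost periodic types.
\end{proof}

Using a definable injection, regard $C$ as a subset of $\cO^k$, and its invariant measure $\lambda$ as a measure on $\cO^k$. Write $B(a,\gamma)=\{x:\min_iv(x_i-a_i)\geq\gamma\}$, and call $\gamma$ the radius of this ball.

\begin{lemma}\label{balls}
If $C$ is infinite, there are $M$-definable balls $\cO^k=B_0\supseteq B_1\supseteq\dots$ with $\lambda(B_n)>0$ and $\lambda(B_n)\to0$.
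\end{lemma}
\begin{proof}
Let $\lambda(B_n)=\delta>0$. By definability of $\lambda$, there is an $M$-definable family of subballs of $B_n$ that includes all those of measure at least $3\delta/4$, and includes only balls of measure greater than $\delta/2$. This family is a chain.

Suppose that it has members of arbitrarily large radius. By transfer from $\Qp$ they have a unique common point $a$, which lies in $M$. If $\gamma$ exceeds the value group of $M$, then $B(a,\gamma)\setminus\{a\}$ has no point in $M$ and so has measure $0$. Then $\lambda(\{a\})>0$, which is impossible because $C$ is infinite.

So the chain has a smallest ball, which is $M$-definable. Its $p^k$ maximal proper subballs are $M$-definable and have measure less than $3\delta/4$. Let $B_{n+1}$ be one of them that has positive measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-B}]
Assume (1). Some global type has bounded orbit, so $G$ is definably amenable. If $G$ has dfg, it also has dfg in $T^\ext$ by Lemma \ref{decide}. Then (2) and (3) follow from Lemma \ref{dfg}(2) and Fact \ref{amenable}(2). If $G$ is stationary, they follow from Lemma \ref{rho} and Proposition \ref{positive}.

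Conversely, assume that $\WG=\AP$ in $S_G(N)$, where $N$ is $\M$ or $M^\ext$. By Theorem \ref{main-A}, $G$ is definably amenable. Suppose that (1) fails. Then $C$ is infinite, since otherwise a definable type of $H$ with bounded orbit would witness dfg for $G$. By Proposition \ref{positive}, Lemma \ref{rho} applies and gives a function $\rho$.

We finish with a version of the counterexample of \cite{PY}. Take $B_n$ from Lemma \ref{balls}, let $\gamma_n$ be its radius, and choose $a\in\bigcap_nB_n$ in $\M$. The set
\[
X=\{g\in G(N):\bar g\in B(a,v(\rho(g)))\}
\]
is definable in $N$. Let $F$ be given by Lemma \ref{gap} for $X$.

The thick $M$-definable set $\{g:v(\rho(g))=\gamma_n\}$ contains a minimal subflow $\cM_n$ of $S_G(N)$. On $\cM_n$, the set $X$ agrees with the preimage of $B_n\cap C$. That preimage is generic, so $X$ meets $\cM_n$. Hence $\cM_n$ lies in the preimage of $\bar F^{-1}(B_n\cap C)$. The complement of this last set in $C$ is therefore not generic, so it has measure $0$. Thus $1\leq|F|\,\lambda(B_n)$ for every $n$, which contradicts Lemma \ref{balls}.
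\end{proof}

\end{document}
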